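\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\as}{\alpha_s}
\begin{document}

\title{Inclusive Production of $t\bar t$ Pairs in Hadronic Collisions:\\
Dipole and Three-Loop Eikonal Radiation in the Color-Octet Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the threshold resummation of the total cross section for top quark
pair production in two ways. First, we sum in closed form the series
$\as^{n+1}\ln^n\beta$ generated by the dipole radiation and the short-distance
potentials of a color-octet pair of velocity $\beta$. This series completes the
exponent at next-to-next-to-leading logarithmic accuracy. It also fixes the
$\as^3\ln^2\beta$ term of the cross section, which has so far only been
estimated. Second, we obtain the three-loop anomalous dimension that completes
the eikonal exponent at the next logarithmic order. It violates Casimir scaling
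in the $q\bar q$ channel and obeys it in the $gg$ channel.
\end{abstract}

\section{Introduction and Motivation}

Top quarks are produced at hadron colliders mainly through the channels
$q\bar q\to t\bar t$ and $gg\to t\bar t$. If $m$ is the top mass, $S_h$ and $s$
are the squared hadronic and partonic energies, and ${\cal L}_{ij}$ is the
parton flux, the channel $ij$ contributes
\begin{equation}
\sigma_{ij}=\frac{4m^2}{S_h}\int_0^{S_h/4m^2-1}d\eta\;
{\cal L}_{ij}(\eta)\,\hat\sigma_{ij}(\eta),\qquad \eta=\frac{s}{4m^2}-1 .
\end{equation}
Near threshold the velocity $\beta=\sqrt{\eta/(1+\eta)}$ is small, and the
perturbative series contains powers of $\ln\beta$ and of $1/\beta$. In the
moments $\hat\sigma_N=\int_0^\infty d\eta\,(1+\eta)^{-N-1}\hat\sigma(\eta)$ they
become powers of $\ln N$ and of $\sqrt N$.

The leading logarithms were summed in Refs.~\cite{BC,early}. Berger and
Contopanagos~\cite{BC} kept only those terms, because the subleading ones depend
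on the process. The cross section has since been computed at
next-to-next-to-leading order (NNLO)~\cite{NNLO}, and the resummation has been
carried to next-to-next-to-leading logarithmic (NNLL)
accuracy~\cite{twoloop,BFS,NNLL}. The most complete threshold calculation known
to us is the partial N$^3$LL result of Piclum and Schwinn~\cite{PS}.

At leading power there are three channels $c$: $q\bar q$ into a color octet of
spin $S=1$, and $gg$ into a singlet or a symmetric octet of spin $S=0$. For
each of them we write
\begin{equation}
\hat\sigma^c_N=H_c(\as)\,J_c(N)\,\exp\left[G_c(N)+\Omega_c(N)\right].
\label{master}
\end{equation}
Here $H_c$ is the hard coefficient, and $J_c$ sums Coulomb exchange with the
one-loop static potential~\cite{BFS,NNLL}. The exponent $G_c$ describes eikonal
radiation, which sees only the total color of the pair. The exponent $\Omega_c$
contains the logarithms that resolve the two quarks. We count $\as\ln N$ and
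$\as\sqrt N$ as of order one. The NNLL and N$^3$LL terms of the exponent are
$\as$ and $\as^2$ times functions of $\as\ln N$. At NNLL accuracy one drops
corrections with a prefactor $\as^2$, $\as/\sqrt N$ or $1/N$.

Two gaps identified in Ref.~\cite{PS} concern the octet channels, which
dominate the Born cross section. The function $\Omega_c$ starts at NNLL, but for
an octet only its lowest-order term is known. The NNLL exponent is therefore
incomplete, and so is the coefficient of $\as^3\ln^2\beta$. In addition, the
three-loop anomalous dimension needed for $G_c$ at N$^3$LL is missing. We close
both gaps. The results are Eqs.~(\ref{Omega}) and (\ref{gamma2}).

We use $C_A=N_c$, $C_F=(N_c^2-1)/2N_c$, $T_F=1/2$, and $n_f$ light flavors. The
coupling $a=\as/4\pi$ obeys $da/d\ln\mu=-2\sum_n\beta_na^{n+2}$, with
$\beta_0=\frac{11}{3}C_A-\frac43T_Fn_f$. The top width is neglected.

\section{Gluon Radiation and Resummation}
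\label{sec:count}

Below the scale $m$, the process is described by potential nonrelativistic
QCD~\cite{BPSV}, coupled to light-like Wilson lines for the incoming
partons~\cite{BFS}. The pair is created by local operators at separation $r=0$.
It evolves with the Hamiltonian
\begin{equation}
\frac{{\bf p}^2}{m}+\frac{\hat X\as}{r}+\delta V
+g_sA_0^a\,(T_1+T_2)^a-g_s\,{\bf r}\cdot{\bf E}^aD^a+\dots,
\end{equation}
where $\hat X=T_1\cdot T_2$ and $D^a=(T_1^a-T_2^a)/2$. The eigenvalue $X$ of
$\hat X$ is $-C_F$ for the singlet and $1/2N_c$ for the octet. The $A_0$ term is
the eikonal coupling. The dipole term can change the color of the pair.

The logarithms are generated when the cutoff $\nu$ on the relative momentum is
lowered from $m$ to $m/\sqrt N$, with the cutoff on radiated energy kept at
$\nu^2/m$~\cite{LMR,Pcurrent}. We need the kernel that evolves the coefficient
of the $S$-wave production operator through order $\as^2$. Unlike the case of
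$e^+e^-$ annihilation, gluons can now connect the pair to the incoming partons,
and we must determine whether they enter.

Each interaction carries a definite power of the velocity, which we call its
degree:
\begin{center}
\begin{tabular}{rl}
$-1$ & Coulomb potential (order $\as$)\\
$0$ & eikonal vertices; $1/m$ potential (order $\as^2$)\\
$1$ & $1/m^2$ potentials (order $\as$); dipole vertex; $P$-wave production;\\
 & first-order soft-collinear corrections\\
$2$ & ${\bf p}^4$ term; two-derivative production; recoil, magnetic and\\
 & quadrupole vertices; second-order soft-collinear corrections
\end{tabular}
\end{center}
Every radiated gluon costs a further factor $\as$. The kernel is a polynomial in
the couplings and has total degree zero. We classify its terms by the number of
Coulomb exchanges.

With no Coulomb exchange, the kernel consists of eikonal terms and one insertion
of the $1/m$ potential. With one exchange, one object of degree one is required.
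The dipole vertex and the $P$-wave operators are odd under ${\bf r}\to-{\bf r}$,
so they drop out. The first-order soft-collinear terms vanish~\cite{BFS}. Only
the $1/m^2$ potentials remain. With two exchanges, both powers of $\as$ are used
up, which leaves the ${\bf p}^4$ term and the two-derivative operators. The
latter give no logarithm, since the Coulomb wave function is a power series in
$r$.

All other non-eikonal terms are at least of order $\as^3$ and belong to
N$^3$LL. An example is the conversion of a $P$ wave into an $S$ wave by a gluon
that joins the dipole vertex to an incoming parton. It has degree two and needs
two Coulomb exchanges in addition to the gluon.

Through order $\as^2$, the kernel is thus the sum of an eikonal part and a
potential part. The two commute, because the potentials conserve color, and they
give $G_c$ and $\Omega_c$ respectively. The potentials themselves evolve at
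relative order $\as$, and this evolution must be kept. In Coulomb gauge the
radiative part of it comes from a transverse gluon that the pair emits and
reabsorbs through two dipole vertices. A gluon of energy $k$ that comes from an
incoming parton is absorbed within a time $1/k$ of the hard collision. It
renormalizes the production operators, as counted above, and not the potentials.

One set of color factors serves for both exponents. Take two partons with the
same Casimir $C$, coupled to a representation $R$. The operator $D^a$ leads to
the representation $R'$ with a weight $w_{R'}$ and changes $X$ by $\Delta_{R'}$.
Define
\begin{equation}
M_k=\langle R|D^a(\hat X-X)^kD^a|R\rangle=\sum_{R'}w_{R'}\Delta_{R'}^k .
\end{equation}
We have $[\hat X,D^a]=iK^a$ with $K^a=f^{abc}T_1^bT_2^c$, and
$f^{abc}T^bT^c=\frac i2C_AT^a$. It follows that
\begin{equation}
M_0=\tfrac12(C-X),\qquad M_1=-\tfrac12C_AX,\qquad
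M_2=\langle R|K^aK^a|R\rangle .
\label{moments}
\end{equation}
If $\Delta_{R'}$ takes only one nonzero value $\Delta$, then $M_2=\Delta M_1$.
For a quark and an antiquark, $\Delta=N_c/2$ from the singlet and
$\Delta=-N_c/2$ from the octet. For two gluons in the symmetric octet,
$X=-N_c/2$, and $D^a$ leads only to antisymmetric states. These are the adjoint
and the representations with $X=0$, so that $\Delta=N_c/2$. Hence
\begin{equation}
M_2=\begin{cases}
+\frac14C_A^2X & \mbox{quark--antiquark octet},\\[2pt]
-\frac14C_A^2X & \mbox{quark--antiquark singlet, symmetric $gg$ octet}.
\end{cases}
\label{M2}
\end{equation}

\section{Resummation of Dipole Radiation}

A perturbation $B/(mr^2)$ adds $B$ to the centrifugal coefficient
$\ell(\ell+1)$. To first order, the $S$-wave function then behaves as $r^B$ at
small $r$. If $B$ varies slowly with $\nu=1/r$, the value of $|\psi|^2$ at the
production distance $1/m$ acquires the factor $e^{\Omega}$, with
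\begin{equation}
\Omega=-2\int_{m/\sqrt N}^{m}\frac{d\nu}{\nu}\,B(\nu).
\label{OB}
\end{equation}
Factors of order one in the limits, and derivatives of the running
coefficients, affect $\Omega$ only at N$^3$LL.

All the singular potentials can be brought to this form. Let $A=X\as$ and
$h={\bf p}^2/m+A/r-E$, with $h\psi=0$. An operator $hY+Y^\dagger h$ shifts $\psi$
by $-Y\psi$. When $Y$ is built from derivatives and powers of $r$, this shift
contains no logarithm of $r$. We write $\simeq$ for equality on $S$ waves up to
such operators and up to terms no more singular than $1/r$. Then
\begin{equation}
-\frac{{\bf p}^4}{4m^3}\simeq-\frac{A^2}{4mr^2},\qquad
\frac{\{{\bf p}^2,A/r\}}{2m^2}\simeq-\frac{A^2}{mr^2},\qquad
\delta^3({\bf r})\simeq-\frac{mA}{4\pi r^2}.
\label{rules}
\end{equation}
The first two relations use ${\bf p}^2\psi=m(E-A/r)\psi$. The third follows from
$\langle[h,\partial_r]\rangle=0$. It can also be read from the Green function,
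which behaves as $(m/4\pi)(1/r+mA\ln r+\dots)$ near the origin.

For any color state, the $S$-wave potential at momentum transfer $\nu$
is~\cite{BCFMS,Ppot}
\begin{equation}
\delta V=-\frac{{\bf p}^4}{4m^3}+\frac{\{{\bf p}^2,A/r\}}{2m^2}
+\frac{\as^2X(2C_A+X)}{4mr^2}+\frac{\cal C}{m^2}\,\delta^3({\bf r}),
\label{dV}
\end{equation}
\begin{equation}
{\cal C}=-\pi X\as\left(1+c_D+\tfrac23\Sigma\,c_F^2\right)
+d_{ss}-Xd_{vs}-\Sigma\,(d_{sv}-Xd_{vv}).
\label{contact}
\end{equation}
Here $\as=\as(\nu)$ and $\Sigma=2S(S+1)-3$. The coefficients $c_F$ and $c_D$
belong to the magnetic and Darwin vertices. The four $d$'s belong to the
four-quark operators, which span both color states. At $\nu=m$ we have
$c_F=c_D=1$. The $d$'s then describe annihilation into a virtual gluon and add
$\pi\as(m)\,\delta$ to $\cal C$, where $\delta=1$ for the spin-one octet and
$\delta=0$ otherwise. By Eq.~(\ref{rules}), the potential contributes
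\begin{equation}
B_{\rm pot}=\as^2\left(\tfrac12C_AX-X^2\right)-\frac{X\as}{4\pi}\,{\cal C}.
\label{Bpot}
\end{equation}

We take the evolution of the coefficients from Refs.~\cite{BM,Ppot}. With a dot
for $d/d\ln\nu$, the equations in Feynman gauge are
\begin{align}
\dot c_D&=\frac{\as}{4\pi}\left[\tfrac43C_Ac_D-\tfrac23C_A-\tfrac{32}{3}C_F
-\tfrac{10}{3}C_Ac_F^2+\tfrac83T_Fn_f\,c_1^{hl}\right],\nonumber\\
\dot d_{ss}&=-2C_F\left(C_F-\tfrac12C_A\right)\as^2,\qquad\dot d_{sv}=0,\\
\dot d_{vs}&=\left[4(C_F-C_A)+\tfrac32C_Ac_D\right]\as^2,\qquad
\dot d_{vv}=-\tfrac12C_Ac_F^2\as^2,\nonumber
\end{align}
where $c_1^{hl}$ multiplies a heavy--light four-quark operator. In terms of
$z=\as(\nu)/\as(m)$, the same references give
\begin{equation}
c_F=z^{-C_A/\beta_0},\qquad
\bar c\equiv c_D+c_1^{hl}=c_F^2+\kappa\left(1-z^{-13C_A/6\beta_0}\right),\qquad
\kappa=\frac{20C_A+32C_F}{13C_A}.
\end{equation}

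Consider the combination $y=-\pi X\as c_D+d_{ss}-Xd_{vs}$. We use
$\dot\alpha_s=-\beta_0\as^2/2\pi$ and the identity $(X+C_F)(X+C_F-C_A/2)=0$,
which holds for both color states. The gauge-dependent terms $C_Ac_D$ cancel,
leaving
\begin{equation}
\dot y=X\as^2\left[2X+\tfrac83C_F+\tfrac{19}{6}C_A+\tfrac56C_Ac_F^2
-\tfrac23T_Fn_f\,\bar c\right].
\end{equation}
Since $\as^2\,d\ln\nu=-(2\pi/\beta_0)\,\as(m)\,dz$, the equations for $y$ and
$d_{vv}$ involve only integrals of powers of $z$. Their solution is
\begin{equation}
{\cal C}=\pi\as(m)\left[\delta-X\Phi(z)\right],\qquad
\Phi(z)=\phi_0+\phi_1z+\phi_2z^{p_2}+\phi_3z^{p_3},
\label{Phi}
\end{equation}
with $p_2=1-2C_A/\beta_0$, $p_3=1-13C_A/6\beta_0$, and
\begin{align}
\phi_1&=1+\frac{12X+16C_F+19C_A-4T_Fn_f\kappa}{3\beta_0},&
\phi_2&=1+\Sigma\left(\frac23-\frac{C_A}{\beta_0-2C_A}\right),\nonumber\\
\phi_3&=\frac{8T_Fn_f\kappa}{6\beta_0-13C_A},&
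\phi_0&=2+\tfrac23\Sigma-\phi_1-\phi_2-\phi_3 .
\end{align}

We turn to the radiation. The total cross section is the imaginary part of a
forward amplitude, so real and virtual dipole gluons are both contained in the
self-energy
\begin{equation}
-\frac{2}{3\pi}\int dk\,k^3\,\as(k)\sum_{R'}w_{R'}\;
r^i\,\frac{1}{h+u/r+k}\,r^i,\qquad u=\Delta_{R'}\as(\nu).
\end{equation}
The dipole vertex has no anomalous dimension of its own at this
order~\cite{PSoto}. At separation $1/\nu$ the integral is logarithmic in the
range $\nu^2/m<k<\nu$. Harder gluons are already included in Eq.~(\ref{dV}).
Expanding in $1/k$ and keeping the $dk/k$ term, we obtain the potential
\begin{equation}
\delta V_{\rm rad}=\frac{4}{3\beta_0}\ln\frac{\as(\nu^2/m)}{\as(\nu)}
\sum_{R'}w_{R'}W,\qquad W=r^i\,(h+u/r)^3\,r^i .
\label{Vrad}
\end{equation}

To reduce $W$, let $\psi(r)$ be a real $S$-wave solution and $n^i=r^i/r$. The
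commutators $[h,r^i]=-2\partial_i/m$ and $[h,\partial_i]=An^i/r^2$, together with
$\nabla^2n^i=-2n^i/r^2$, give
\begin{align}
(h+u/r)\,r^i\psi&=n^i\chi,\qquad\chi=u\psi-\frac2m\psi',\\
(h+u/r)\,n^i\chi&=n^i\left[\frac{2(u-A)}{mr^2}\,\psi+\frac ur\,\chi\right].
\end{align}
Therefore
\begin{equation}
\langle W\rangle=\int d^3r\left[\frac{2(u-A)}{mr^2}\,\psi\chi
+\frac ur\,\chi^2\right].
\end{equation}
We integrate by parts and use Eq.~(\ref{rules}) and the Schr\"odinger equation.
Surface terms at large $r$ do not affect the behavior at the origin. The three
integrals needed are
\begin{equation}
\int d^3r\,\frac{\psi\psi'}{r^2}\simeq\frac{mA}{2}\langle r^{-2}\rangle,\quad
\int d^3r\,\frac{\psi\psi'}{r}\simeq-\frac12\langle r^{-2}\rangle,\quad
\int d^3r\,\frac{\psi'^2}{r}\simeq-\frac{mA}{2}\langle r^{-2}\rangle .
\end{equation}
The two terms of $\langle W\rangle$ become $2(u-A)^2\langle r^{-2}\rangle/m$ and
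$2u(u-A)\langle r^{-2}\rangle/m$, so that
\begin{equation}
W\simeq\frac{2\,(u-A)(2u-A)}{mr^2}.
\end{equation}
The sum over $R'$ gives $\as^2U/(mr^2)$, with $U=4M_2-6XM_1+2X^2M_0$. From
Eqs.~(\ref{moments}) and (\ref{M2}),
\begin{equation}
U_{\bf 1}=C_F(C_A+C_F)(C_A+2C_F),\qquad
U_{\bf 8}=\frac{(4N_c^2-1)(N_c^2+2)}{8N_c^3}.
\label{U}
\end{equation}
The octet value includes the transitions to both the singlet and the octet.

At one loop, $\as(\nu^2/m)/\as(\nu)=1/(2-z)$. Adding the radiative term to
Eq.~(\ref{Bpot}), we have
\begin{equation}
\frac{B}{\as^2(m)}=z^2\left[\tfrac12C_AX-X^2-\frac{4U}{3\beta_0}\ln(2-z)\right]
+\frac{zX}{4}\left[X\Phi(z)-\delta\right].
\label{B}
\end{equation}
The measure in Eq.~(\ref{OB}) is $2\pi\,dz/[\beta_0\as(m)z^2]$, and the integral
is elementary:
\begin{align}
\Omega_c(N)=-\frac{4\pi\as(m)}{\beta_0}\bigg\{&
\left(\tfrac12C_AX-X^2\right)(z-1)-\frac{X\delta}{4}\ln z
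+\frac{4U}{3\beta_0}\big[(2-z)\ln(2-z)+z-1\big]\nonumber\\
&+\frac{X^2}{4}\Big[\phi_0\ln z+\phi_1(z-1)
+\phi_2\frac{z^{p_2}-1}{p_2}+\phi_3\frac{z^{p_3}-1}{p_3}\Big]\bigg\}.
\label{Omega}
\end{align}
In this expression $z=1/(1-\lambda)$ and $\lambda=\beta_0\as(m)\ln N/4\pi$.
Equation~(\ref{Omega}) sums all terms $\as^{n+1}\ln^nN$ in $\Omega_c$. With it,
Eq.~(\ref{master}) is complete at NNLL accuracy.

\section{Eikonal Radiation at Three Loops}

For eikonal radiation, an octet pair at threshold acts to all orders as a single
adjoint Wilson line at rest~\cite{twoloop}. Let $\cal R$ be the ratio of its soft
function to that of a singlet with the same incoming partons. Set $Q=2m$ and
$\bar N=Ne^{\gamma_E}$. The cusp terms cancel in the ratio, which
satisfies~\cite{PS}
\begin{equation}
\frac{d\ln{\cal R}}{d\ln\mu}=-2\sum_n\gamma^{(n)}a^{n+1},\qquad
\ln{\cal R}\big|_{\mu=Q/\bar N}=r_1a+r_2a^2+\dots
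\label{Reqn}
\end{equation}
The known coefficients are $\gamma^{(0)}=-2C_A$, $r_1=4C_A$, and
\begin{align}
\gamma^{(1)}&=C_A^2\left(\tfrac{2\pi^2}{3}-\tfrac{98}{9}-4\zeta_3\right)
+\tfrac{40}{9}C_AT_Fn_f,\nonumber\\
r_2&=C_A^2\left(\tfrac{1568}{27}+\tfrac{2\pi^2}{3}+\tfrac{13\pi^4}{180}
-10\zeta_3\right)-\tfrac{640}{27}C_AT_Fn_f .
\end{align}
The value of $r_2$ follows from the two-loop soft function of Ref.~\cite{CF}, as
quoted in Eqs.~(3.17) and (3.18) of Ref.~\cite{PS}. We need $\gamma^{(2)}$.

Liu and Schalch~\cite{LS} found the three-loop anomalous dimension of one
massive line $I$ and two massless lines at general angles. Their result is the
real part, which is all that enters a cross section, and it has been confirmed in
Ref.~\cite{QXYY}. In our notation their Eq.~(8) gives
\begin{equation}
\gamma^{(2)}=C_A\,\bar\gamma+2\tau\,{\cal F}(\rho),\qquad
\tau=f^{ade}f^{bce}\,T_1^aT_2^b\,\tfrac12\{T_I^c,T_I^d\},\qquad
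\rho=\frac{v^2\,n_1\cdot n_2}{2\,v\cdot n_1\,v\cdot n_2}.
\end{equation}
The labels 1 and 2 now refer to the incoming partons, with directions $n_1$ and
$n_2$, and $v$ is the velocity of the massive line. The first term is the
single-particle anomalous dimension, which scales with the Casimir through three
loops~\cite{gammaQ}:
\begin{align}
\bar\gamma={}&C_A^2\left(36\zeta_5-\tfrac43\pi^2\zeta_3-\tfrac{22\pi^4}{45}
-\tfrac{740}{9}\zeta_3+\tfrac{304\pi^2}{27}-\tfrac{343}{9}\right)
+\tfrac{32}{27}T_F^2n_f^2\nonumber\\
&+C_AT_Fn_f\left(\tfrac{496}{9}\zeta_3-\tfrac{80\pi^2}{27}+\tfrac{356}{27}\right)
+C_FT_Fn_f\left(\tfrac{110}{3}-32\zeta_3\right).
\end{align}

We first evaluate $\tau$. Color conservation replaces
$\frac12\{T_I^c,T_I^d\}$ by
\begin{equation}
\tfrac12\{T_1^c,T_1^d\}+\tfrac12\{T_2^c,T_2^d\}+T_1^dT_2^c+T_1^cT_2^d .
\end{equation}
We use $f^{abc}T^bT^c=\frac i2C_AT^a$ and
$f^{ade}f^{bce}f^{cdx}=-\frac12C_Af^{abx}$. The four terms then give, in order,
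$\frac18C_A^2X$, $\frac18C_A^2X$, $-\frac14C_A^2X$, and $-K^aK^a-\frac14C_A^2X$.
Thus $\tau=-M_2-\frac14C_A^2X$, evaluated on the incoming pair, and
Eq.~(\ref{M2}) yields
\begin{equation}
\tau_{q\bar q}=-\frac{N_c}{4},\qquad\tau_{gg}=0 .
\label{tau}
\end{equation}

At threshold $\rho=1$, where individual terms of $\cal F$ diverge.
Equation~(15) of Ref.~\cite{LS} expresses $\cal F$ through harmonic
polylogarithms of $x=\sqrt\rho$. We combine them in pairs using
$dx/(1-x)-dx/(1+x)=d\rho/(1-\rho)$ and $dx/x=d\rho/2\rho$. With the argument
$\rho$ understood unless another is shown,
\begin{align}
{\cal F}={}&48(2\zeta_2\zeta_3+\zeta_5)+64(\zeta_2+\zeta_3)H_{1,0}
-32\zeta_2(H_{0,1,0}+H_{1,0,0})\nonumber\\
&+16(H_{0,1,0,0,0}+H_{1,0,0,0,0}-H_{1,0,0,0})
+32\left\{H_{1,0,1,0,0}-3\zeta_4H_1\right\}\nonumber\\
&+\left\{128\left[H_{-1,1,0,0}(x)+H_{1,-1,0,0}(x)\right]-96\zeta_3H_1\right\}.
\end{align}
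Outside the braces, the six functions take the values $-\zeta_2$, $-2\zeta_3$,
$\zeta_3$, $-4\zeta_5$, $\zeta_5$ and $-\zeta_4$ at $\rho=1$, in order of
appearance. Since $H_{0,1,0,0}(1)=3\zeta_4$, the first brace is finite. An
integration by parts gives its limit,
\begin{equation}
-\frac12\int_0^1dt\,\frac{\ln^2t}{1-t}\left[\zeta_2-{\rm Li}_2(t)\right]
=2\zeta_2\zeta_3-\tfrac{11}{2}\zeta_5 .
\end{equation}
The square bracket in the second brace equals
\begin{equation}
\frac12\int_0^xdt\,\ln^2t\left[\frac{\ln(1+x)-\ln(1+t)}{1-t}
+\frac{\ln(1-t)-\ln(1-x)}{1+t}\right].
\end{equation}
As $x\to1$ it approaches $\zeta_3\ln2-\frac34\zeta_3\ln(1-x)-I$, where $I$ is the
standard integral
\begin{equation}
I=\int_0^1\frac{dt}{t}\ln t\,\ln(1+t)\ln(1-t)
=2\,{\rm Li}_4(\tfrac12)+\frac{\ln^42-\pi^2\ln^22}{12}
+\tfrac74\zeta_3\ln2-\tfrac{27}{16}\zeta_4 .
\end{equation}
The divergence cancels against $-96\zeta_3H_1=96\zeta_3\ln(1-x^2)$, and the
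second brace tends to $224\zeta_3\ln2-128I$. Collecting terms, we find
\begin{equation}
{\cal F}(1)=128\zeta_2\zeta_3-176\zeta_5+72\zeta_4-256\,{\rm Li}_4(\tfrac12)
+\tfrac{32}{3}\left(\pi^2-\ln^22\right)\ln^22=64.166\ldots
\end{equation}
The three-loop coefficients are therefore
\begin{equation}
\gamma^{(2)}_{q\bar q}=C_A\left[\bar\gamma-\tfrac12{\cal F}(1)\right],\qquad
\gamma^{(2)}_{gg}=C_A\,\bar\gamma .
\label{gamma2}
\end{equation}

We now integrate Eq.~(\ref{Reqn}) from $Q/\bar N$ to $Q$. We write the boundary
term as an integral of its derivative and absorb the remaining constant in $H_c$.
This gives
\begin{equation}
G_{ij,{\bf 8}}=G_{ij,{\bf 1}}+\int_{Q/\bar N}^{Q}\frac{d\mu}{\mu}
\left[{\cal D}_0\,a(\mu)+{\cal D}_1\,a^2(\mu)+{\cal D}_2\,a^3(\mu)\right],
\label{G}
\end{equation}
\begin{equation}
{\cal D}_0=4C_A,\qquad{\cal D}_1=-2\gamma^{(1)}+2\beta_0r_1,\qquad
{\cal D}_2=-2\gamma^{(2)}_{ij}+2\beta_1r_1+4\beta_0r_2 .
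\end{equation}
The singlet exponent $G_{ij,{\bf 1}}$ is that of Drell--Yan or Higgs production,
which is known at N$^3$LL~\cite{DY}. Equation~(\ref{G}) brings the eikonal
exponent of the octet channels to the same accuracy.

\section{Physical cross section}

To display the effect at fixed order, set $L=\frac12\ln N$, which corresponds to
$\ln(1/\beta)$, and $\as=\as(m)$. The expansion of Eq.~(\ref{Omega}) is
\begin{equation}
\Omega_c=-2\as^2B_0L-\frac{\as^3}{\pi}B_1L^2+{\cal O}(\as^4L^3),
\label{expand}
\end{equation}
where $B_0$ is the value of Eq.~(\ref{B}) at $z=1$ and $B_1$ is $\beta_0/2$ times
its derivative there:
\begin{align}
B_0&=\tfrac12C_AX-X^2\left[1-\tfrac13S(S+1)\right]-\tfrac14X\delta,\\
B_1&=\beta_0\left(B_0+\tfrac18X\delta\right)+\tfrac23U
+X^2\left[\tfrac12X+\tfrac23C_F+\tfrac{17-7S(S+1)}{12}\,C_A\right].
\end{align}
For $N_c=3$ and $n_f=5$ the values are as follows.
\begin{center}
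\begin{tabular}{lccccc}
channel & $X$ & $U$ & $B_0$ & $B_1$ & $\gamma^{(2)}$\\ \hline
$q\bar q$, octet & $1/6$ & $385/216$ & $43/216$ & $3787/1296$ & $-365.0$\\
$gg$, octet & $1/6$ & $385/216$ & $2/9$ & $82/27$ & $-268.7$\\
$gg$, singlet & $-4/3$ & $884/27$ & $-34/9$ & $22/27$ & $0$
\end{tabular}
\end{center}

The coefficient $B_1$ is the last ingredient of the third-order double
logarithm. To see this, consider the terms of relative order $\as^3$ that contain
no power of $N$. A correction omitted at NNLL has a prefactor $\as^2$,
$\as/\sqrt N$ or $1/N$. It needs zero, one or two Coulomb exchanges to reach
order $N^0$, so in every case two powers of $\as$ are used.

The third power of $\as$ can bring two logarithms only through an eikonal gluon
that is both soft and collinear to an incoming parton. Multipole vertices of the
pair have no collinear singularity, and the one-loop power corrections in the
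initial state carry a single logarithm~\cite{PS}. The soft-collinear double
logarithm is the same for all colors and partial waves. It therefore multiplies
the full NNLO constant, which is known~\cite{BCF}.

It follows that Eq.~(\ref{master}), with its constant terms matched to NNLO,
gives all terms $\as^3\ln^k\beta$ with $k\ge2$. Compared with the same formula
with $\Omega_c$ cut off at order $\as^2(m)$, the partonic cross section changes
by
\begin{equation}
\frac{\delta\hat\sigma^c}{\hat\sigma^c_{\rm Born}}
=-\frac{\as^3}{\pi}\,B_1\ln^2\beta+{\cal O}(\as^3\ln\beta).
\end{equation}

The higher terms of $\Omega_c$ matter more for the octet than for the singlet.
For $\as=0.108$, the second term of Eq.~(\ref{expand}) is about $L/4$ times the
first in both octet channels. In the singlet channel it nearly cancels. At
$N=100$, Eq.~(\ref{Omega}) gives $\Omega=-0.022$ for the $q\bar q$ octet and
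$-0.024$ for the $gg$ octet, against $-0.011$ and $-0.012$ at lowest order.
Resummation thus doubles this correction near $\beta=0.1$, although it stays
small. We have not carried out the convolution with parton densities, and we
quote no new hadronic cross section.

\section{Other Methods of Resummation}

The exponent of Berger and Contopanagos~\cite{BC} is the leading logarithmic
part of $G_c$. Their method and that of Catani, Mangano, Nason, and
Trentadue~\cite{early} differ in how the moments are inverted. Our results are
stated in moment space and do not depend on that choice. The first singularity
of Eq.~(\ref{Omega}) lies at $\lambda=1/2$, where $G_c$ is already singular.

The NNLL calculations of Ref.~\cite{NNLL} contain $\Omega_c$ through its
lowest-order term, supplemented in the work of Beneke et al.\ by a running
Coulomb scale. Piclum and Schwinn~\cite{PS} estimate the third-order dipole
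logarithms of the octet from the singlet result and leave $\gamma^{(2)}$ as a
parameter. Equations~(\ref{Omega}) and (\ref{gamma2}) determine the double
logarithm and that parameter. Equation~(\ref{gamma2}) also shows that a single
Casimir-scaled parameter cannot describe both channels. The recent NNLO
calculation of toponium production~\cite{toponium} concerns the singlet.

The method of correlated cutoffs is due to Luke, Manohar, and
Rothstein~\cite{LMR}. The singlet case of Eq.~(\ref{Omega}) is the known running
of the production current, found by Pineda~\cite{Pcurrent} and by Hoang and
Stewart~\cite{HS}. Running potentials for both color structures appear in the
velocity renormalization group literature~\cite{HS}. Our additions are the
octet exponent, the argument that the colored initial state leaves it unchanged
at NNLL, and its consequence at third order. In the eikonal part, the three-loop
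integrals are those of Refs.~\cite{LS,gammaQ}. We supply their threshold limit
and the color projection.

Several published results check the calculation. The coefficient $B_0$
reproduces the NNLO non-Coulomb logarithm in all three
channels~\cite{BCFMS,BCF}. The singlet potentials in Eq.~(34) of
Ref.~\cite{Ppot}, reduced with Eq.~(\ref{rules}), give $U_{\bf 1}$. The term
$u^3/r$ of $W$, which does not enter $\Omega_c$, corrects the static potential by
the relative amount $-(C_A^3\as^3/12\pi)\,dk/k$ for both singlet and octet, as
found in Ref.~\cite{PSoto}. Finally, if Eq.~(\ref{expand}) is written in terms of
$\as(m\beta)$, the singlet coefficient of $\as^3L^2/\pi$ is
\begin{equation}
2\beta_0B_0-B_1=\beta_0B_0-\tfrac23C_A^2C_F
-\tfrac{41-7S(S+1)}{12}\,C_AC_F^2-\tfrac32C_F^3 .
\end{equation}
This is the known double logarithm of the quarkonium wave function at the
origin~\cite{KP}, in every color factor and for both spins.

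Our derivation rests on the same effective-theory factorization as the earlier
NNLL results. It does not give the full N$^3$LL cross section. The single
logarithm $\as^3\ln\beta$ receives its eikonal part from ${\cal D}_2$, but it
also depends on the order-$\as^3$ kernel described in Sec.~\ref{sec:count}. That
kernel involves the two-loop $1/m$ potential of the octet and gluon exchange
between the dipole and the incoming partons, neither of which we have computed.

\begin{thebibliography}{99}

\bibitem{BC} E.~L. Berger and H. Contopanagos, \emph{Inclusive Production of
$t\bar t$ Pairs in Hadronic Collisions}, ANL-HEP-CP-96-95 (1996);
Phys. Rev. D {\bf 54}, 3085 (1996).

\bibitem{early} E. Laenen, J. Smith, and W.~L. van Neerven, Nucl. Phys.
{\bf B369}, 543 (1992); S. Catani, M. Mangano, P. Nason, and L. Trentadue,
Phys. Lett. B {\bf 378}, 329 (1996).

\bibitem{NNLO} M. Czakon, P. Fiedler, and A. Mitov, Phys. Rev. Lett. {\bf 110},
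252004 (2013).

\bibitem{twoloop} M. Beneke, P. Falgari, and C. Schwinn, arXiv:0907.1443;
M. Czakon, A. Mitov, and G. Sterman, Phys. Rev. D {\bf 80}, 074017 (2009).

\bibitem{BFS} M. Beneke, P. Falgari, and C. Schwinn, arXiv:1007.5414.

\bibitem{NNLL} M. Beneke, P. Falgari, S. Klein, and C. Schwinn, Nucl. Phys.
{\bf B855}, 695 (2012); M. Cacciari, M. Czakon, M. Mangano, A. Mitov, and
P. Nason, Phys. Lett. B {\bf 710}, 612 (2012).

\bibitem{PS} J. Piclum and C. Schwinn, arXiv:1801.05788.

\bibitem{BPSV} N. Brambilla, A. Pineda, J. Soto, and A. Vairo, Nucl. Phys.
{\bf B566}, 275 (2000).

\bibitem{LMR} M. Luke, A. Manohar, and I. Rothstein, Phys. Rev. D {\bf 61},
074025 (2000).

\bibitem{Pcurrent} A. Pineda, hep-ph/0110216.

\bibitem{BCFMS} M. Beneke, M. Czakon, P. Falgari, A. Mitov, and C. Schwinn,
Phys. Lett. B {\bf 690}, 483 (2010).

\bibitem{Ppot} A. Pineda, hep-ph/0109117.

\bibitem{BM} C. Bauer and A. Manohar, Phys. Rev. D {\bf 57}, 337 (1998).

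\bibitem{PSoto} A. Pineda and J. Soto, Phys. Lett. B {\bf 495}, 323 (2000).

\bibitem{CF} M. Czakon and P. Fiedler, arXiv:1311.2541.

\bibitem{LS} Z.~L. Liu and N. Schalch, Phys. Rev. Lett. {\bf 129}, 232001
(2022), arXiv:2207.02864.

\bibitem{QXYY} C.-H. Qin, T. Xia, K. Yan, and L.~L. Yang, arXiv:2612.34121.

\bibitem{gammaQ} A. Grozin, J.~M. Henn, G.~P. Korchemsky, and P. Marquard,
JHEP {\bf 01}, 140 (2016); R. Br\"user, Z.~L. Liu, and M. Stahlhofen,
JHEP {\bf 03}, 071 (2020).

\bibitem{DY} S. Moch and A. Vogt, Phys. Lett. B {\bf 631}, 48 (2005);
J.~M. Henn, G.~P. Korchemsky, and B. Mistlberger, JHEP {\bf 04}, 018 (2020).

\bibitem{BCF} P. B\"arnreuther, M. Czakon, and P. Fiedler, JHEP {\bf 02}, 078
(2014).

\bibitem{toponium} S.~Y. Klein, F. Maltoni, H.-S. Shao, L. Simon, and G. Wang,
arXiv:2611.03782.

\bibitem{HS} A. Manohar and I. Stewart, hep-ph/0003107; A. Hoang and I. Stewart,
Phys. Rev. D {\bf 67}, 114020 (2003).

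\bibitem{KP} B. Kniehl and A. Penin, hep-ph/9911414; B. Kniehl, A. Penin,
M. Steinhauser, and V. Smirnov, Phys. Rev. Lett. {\bf 90}, 212001 (2003).

\end{thebibliography}
\end{document}
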